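\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\La}{\overline{\Lambda}}
\newcommand{\as}{\alpha_s}
\newcommand{\GeV}{\,\mbox{GeV}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tp}{\tilde\phi_+}
\newcommand{\matel}[3]{\langle #1|#2|#3\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{3cm}
\begin{center}
{\Large\bf Heavy Quark Sum Rules on the Light Cone}\\
\vspace*{3cm}
{\large\bf Abstract}
\end{center}
The nonforward heavy quark sum rules are combined with the Pauli principle
for the light quark, imposed on the light cone of the heavy one. This raises
the lower bound $3/4$ on the slope $\varrho^2$ of the Isgur-Wise function by
a strictly positive term, which is fixed by the decay constant and the
leading-twist distribution amplitude of the $B$ meson and has an optimal
coefficient. The known bounds on the higher derivatives and at finite recoil
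are strengthened as well. If the tail of the distribution amplitude is
nonnegative, then $\varrho^2\ge 3/4+0.276\,f_B^2M_B/\La^{\,3}$. The results
refer to the static limit, with hard gluon corrections neglected.
\end{titlepage}

Sum rules are among the few sources of information on heavy flavor
formfactors that do not depend on a model of confinement. For the slope
$\varrho^2=-\xi'(1)$ of the Isgur-Wise (IW) function the Bjorken sum rule
\cite{bj} gives $\varrho^2\ge 1/4$. Uraltsev \cite{ur} obtained a spin sum
rule from the nonforward scattering amplitude, and the two together read
\begin{equation}
\varrho^2-\frac34=3\sum_n|\tau_{1/2}^{(n)}|^2\;\ge\;0\;.
\label{ural}
\end{equation}
Le Yaouanc, Oliver and Raynal extended the method to higher derivatives,
finding in particular $\xi''(1)\ge\frac15(4\varrho^2+3\varrho^4)$
\cite{curv}. They later described all the functions $\xi(w)$ which these sum
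rules allow \cite{lor}. One of them is $[2/(1+w)]^{3/2}$, the IW function of
the `BPS' limit \cite{bps}, whose slope is exactly $3/4$. The bound therefore
cannot be raised without further input.

In this letter the further input is the canonical anticommutator of the light
quark field. It leads to
\begin{equation}
\varrho^2\;\ge\;\frac34+\Delta\;,\qquad
\Delta=\frac{\pi^2F^2}{3N_c}\int_0^\infty\!\dd\omega\,
\Big[\,\omega\,\phi_+''(\omega)+\frac12\,\phi_+'(\omega)\Big]^2>0\;,
\label{main}
\end{equation}
where $F=f_B\sqrt{M_B}$ is the static decay constant and $\phi_+$ is the
leading-twist distribution amplitude of the $B$ meson \cite{gn}. We work to
the same accuracy as Refs.~\cite{curv,lor}: the heavy quark is static, and
hard gluon corrections are neglected. Soft interactions are kept in full,
without a valence approximation or saturation by resonances. Perturbative
effects are discussed at the end.

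The closest earlier result is the sum rule
$\sum_nF_n\tau^{(n)}_{1/2}=F/2$ of Ref.~\cite{lopr}, where $F_n$ are the decay
constants of the $P$-wave states. It indicates that the $\tau_{1/2}$ cannot
all vanish, but does not bound Eq.~(\ref{ural}) from below, because
$\sum_nF_n^2$ diverges \cite{pwave}. We replace the local current by a
nonlocal operator of finite norm. The idea of bounding a valence contribution
by unitarity is borrowed from null-plane quantization \cite{lf}. In quark
models, where one wavefunction determines everything, relations between
$\phi_+$ and other heavy quark functions are also known \cite{bt}.

It is convenient to take the heavy constituent to be a spinless antiquark,
annihilated by the static field $h_v$ and located at the origin at time zero.
The ground state $|B(v,u)\rangle$ is then a spin-$\frac12$ particle with the
Dirac spinor $u=\slashed{v}u$. Discrete states are normalized to unity. Let
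the velocity change suddenly from $v$ to $v_0=(1,\vec0\,)$. This produces the
state
$$
|v,u\rangle=h^\dagger_{v_0}h_v(0)\,|B(v,u)\rangle\;,
$$
whose components along the eigenstates $|n\rangle$ of the static Hamiltonian
are the elastic and inelastic IW amplitudes. The leading term of the OPE is
the equal-time contraction of $h_{v_0}$ with $h_{v_0}^\dagger$, which is the
unit color matrix. For the nonforward amplitude it gives \cite{ur,curv}
\begin{equation}
\sum_n\langle v',u'|n\rangle\langle n|v,u\rangle
=\xi(w)\,\bar u'u\;,\qquad w=vv'\,.
\label{gram}
\end{equation}
Sums over $n$ include the continuum.

To any state $X$ of the heavy quark at rest we assign the gauge-invariant
spinor
$$
\Phi_X(z)=\matel{0}{h_{v_0}(0)\,[0,z]\,q(z)}{X}\;,\qquad z^2\le0\;,
$$
where $q$ is the light quark field and $[0,z]$ is the straight Wilson line.
The same contraction yields
\begin{equation}
\Phi_{v,u}(z)=\sum_n\Phi_n(z)\langle n|v,u\rangle
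=\matel{0}{h_v(0)\,[0,z]\,q(z)}{B(v,u)}\;.
\label{mixed}
\end{equation}
Without hard gluons this matrix element is continuous at $z^2\to0$. Its limit
defines the distribution amplitudes \cite{gn}:
\begin{equation}
\Phi_{v,u}(z)=\frac F2\left[\tp(vz)+
\frac{\tilde\phi_-(vz)-\tp(vz)}{2\,vz}\,\slashed{z}\right]u\;,\qquad z^2=0\;.
\label{da}
\end{equation}
Here $\tp(t)=\int_0^\infty\dd\omega\,{\rm e}^{-i\omega t}\phi_+(\omega)$,
the function $\phi_+$ is real, and $\tp(0)=1$.

We now bound $\Phi_X$ by the norm of $X$. Consider the cone
$z=(\beta r,\vec r\,)$ with $0\le\beta<1$, and put $\vec n=\vec r/r$. Any two
of its points are spacelike separated. With $z_0-\beta r$ as the time
variable, the Dirac Lagrangian contains the time derivative in the form
$iq^\dagger(1-\beta\vec\alpha\vec n)\,\dot q$. On the cone we therefore have
\begin{equation}
\{q^c(\vec r\,),q^{c'\dagger}(\vec r\,')\}=
\delta^{cc'}(1-\beta\,\vec\alpha\vec n)^{-1}\,\delta^3(\vec r-\vec r\,')\;,
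\label{car}
\end{equation}
where $c,c'$ are color indices. The lines $[0,z]$ lie in the cone. They are
unitary matrices built from the tangential components of the gluon field,
which commute with each other and with $q$. Hence $[0,z]\,q(z)$ also obeys
Eq.~(\ref{car}).

Take a smooth spinor $f(\vec r\,)$ with compact support away from the origin,
and define
$$
(f,\Phi)_\beta=\int\dd^3r\,f^\dagger(1-\beta\,\vec\alpha\vec n)\,\Phi\;,
\qquad a^c=\big(f,\,([0,z]\,q)^c\big)_\beta\;,\qquad
A=\sum_c h_{v_0,c}(0)\,a^c\;.
$$
The vacuum contains no heavy quarks, so that
$$
\matel{0}{AA^\dagger}{0}=\sum_c\matel{0}{a^ca^{c\dagger}}{0}
\;\le\;\sum_c\{a^c,a^{c\dagger}\}=N_c\,(f,f)_\beta\;.
$$
Since $(f,\Phi_X)_\beta=\matel{0}{A}{X}$, the Cauchy-Schwarz inequality gives
$$
|(f,\Phi_X)_\beta|^2\le N_c\,(f,f)_\beta\,\langle X|X\rangle\;.
$$
Let $X$ be a finite linear combination of the states $|v,u\rangle$. Then
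$\Phi_X$ is continuous up to the light cone, and we can let $\beta\to1$ at
fixed $f$. Maximizing over $f$ afterwards, we obtain the basic inequality
\begin{equation}
(\Phi_X,\Phi_X)\equiv\int\frac{\dd^3z}{z_0}\,
\bar\Phi_X(z)\,\slashed{z}\,\Phi_X(z)\;\le\;N_c\,\langle X|X\rangle\;.
\label{pauli}
\end{equation}
The integral runs over the future light cone $z=(t,t\vec n)$. By Fatou's lemma
the inequality extends to derivatives of the states with respect to $\vec v$.

The left side of Eq.~(\ref{pauli}) is Lorentz invariant. It depends only on
$\slashed{z}\Phi_X$, so $\tilde\phi_-$ drops out. It may seem surprising that
no transverse momentum distribution is needed, as it would be on a null plane.
The reason is that every point of the cone is lightlike separated from the
heavy quark. On this surface the leading-twist amplitude is the entire valence
wavefunction.

Applied to the meson at rest, Eq.~(\ref{pauli}) bounds the valence
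probability:
\begin{equation}
Z\equiv\frac{\pi F^2}{N_c}\int_0^\infty\!\dd t\,t^2\,|\tp(t)|^2
=\frac{\pi^2F^2}{N_c}\int_0^\infty\!\dd\omega\,[\phi_+'(\omega)]^2\;\le\;1\;.
\label{Z}
\end{equation}
The second form follows from Parseval's identity, because $it\tp(t)$ is the
Fourier transform of $\phi_+'$ and $\tp(-t)=\tp^*(t)$. The convergence of the
first integral implies that $\phi_+$ is continuous and that $\phi_+(0)=0$. We
will use the real function
\begin{equation}
g(x)=\pi F\sqrt{\frac{\omega}{N_c}}\;\phi_+'(\omega)\;,\qquad x=\ln\omega\;,
\label{g}
\end{equation}
in terms of which $Z=\int\dd x\,g^2$ and $\Delta=\frac13\int\dd x\,g'^{\,2}$.

The slope is probed in the small velocity (SV) limit. To first order
$u=(1+\frac12\vec\alpha\vec v\,)u_0$, where the rest frame spinor $u_0$ has
the upper components $\chi$, $\chi^\dagger\chi=1$. We label the states by
$\vec v$ and $\chi$. The term of Eq.~(\ref{gram}) bilinear in the velocities
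is
$$
v'_jv_k\;\chi'^\dagger\Big(\varrho^2\delta_{jk}-\frac14\,\sigma_j\sigma_k\Big)\chi\;.
$$
The $j=\frac12$ $P$-wave states are singled out by choosing
\begin{equation}
|X\rangle=\sum_k\frac{\partial}{\partial v_k}\,
|\vec v,\sigma_k\chi\rangle\Big|_{\vec v=0}\;,\qquad
\langle X|X\rangle=3\varrho^2-\frac94\;.
\label{X}
\end{equation}
Their SV amplitudes are
$\langle n,\chi'|\vec v,\chi\rangle=\tau^{(n)}_{1/2}\,
\chi'^\dagger(\vec\sigma\vec v\,)\chi$. Thus $X$ has the components
$3\tau^{(n)}_{1/2}$, and its norm reproduces Eq.~(\ref{ural}).

To find $\Phi_X$ we differentiate Eq.~(\ref{da}), where
$vz\simeq t(1-\vec v\vec n)$. Let $\vec\Sigma=\gamma_5\vec\alpha$ be the spin
matrices. Then $\vec\alpha\vec\Sigma=3\gamma_5$, and
$\slashed{z}(1+\vec\alpha\vec n)=0$ implies
$\slashed{z}\,(\vec\Sigma\vec n)=-\slashed{z}\gamma_5$. Therefore
\begin{equation}
\slashed{z}\,\Phi_X=\frac F2\,\slashed{z}
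\Big[-(\vec\Sigma\vec n)\,t\tp'+\frac12(\vec\alpha\vec\Sigma)\,\tp\Big]u_0
=\frac F2\Big[t\tp'+\frac32\,\tp\Big]\slashed{z}\gamma_5u_0\;.
\label{PhiX}
\end{equation}
Define the distribution amplitudes of the $j=\frac12$ $P$-wave states by
$\slashed{z}\Phi_n=\frac12F_n\tilde\phi_n(t)\,\slashed{z}\gamma_5u_0$. Then
Eqs.~(\ref{mixed}) and (\ref{PhiX}) give a new sum rule for every $t$,
\begin{equation}
\sum_n\tau^{(n)}_{1/2}\,F_n\,\tilde\phi_n(t)=
F\Big[\frac12\,\tp(t)+\frac t3\,\tp'(t)\Big]\;.
\label{sr}
\end{equation}
At $t=0$ it reduces to the sum rule of Ref.~\cite{lopr}, which checks the
normalization.

Inserting Eqs.~(\ref{X}) and (\ref{PhiX}) into Eq.~(\ref{pauli}) and using
$u_0^\dagger(1-\vec\alpha\vec n)u_0=1$, we arrive at
\begin{equation}
3\varrho^2-\frac94\;\ge\;\frac{\pi F^2}{N_c}\int_0^\infty\!\dd t\,t^2\,
\Big|\,t\tp'+\frac32\,\tp\Big|^2=\int\dd x\,g'^{\,2}\;.
\label{slope}
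\end{equation}
In the last step we wrote
$t\,(t\tp'+\frac32\tp)=(t\partial_t+\frac12)\,t\tp$. Under the Fourier
transform $t\partial_t+\frac12$ becomes $-(\omega\partial_\omega+\frac12)$.
This proves the bound (\ref{main}). A nonzero square integrable function
cannot be constant, so $\Delta>0$ whenever $F\ne0$. The exact BPS limit is
thus excluded for a meson with a nonzero decay constant.

The coefficient in Eq.~(\ref{main}) cannot be increased on the basis of the
principles we have used. Let the cloud be a single quark of mass $m>0$ in an
arbitrary smooth $S$-wave packet, boosted as a free particle. This is the
heavy quark limit of the Bakamjian-Thomas models \cite{lor,bt}. Then
$\Phi_X/\sqrt{N_c}$ is a solution of the free Dirac equation, and
$(\Phi_X,\Phi_X)/N_c$ is the flux of its probability current into the future
light cone. A massive packet eventually lies entirely inside the cone, so
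Eq.~(\ref{pauli}) is an equality for all $X$. Hence $Z=1$ and
$\varrho^2=\frac34+\Delta$ for every such wavefunction. For a nonrelativistic
wavefunction $\psi(r)$ one has $F^2=4N_c|\psi(0)|^2$ and
$\tp(t)\simeq{\rm e}^{-imt}\psi(t)/\psi(0)$, and $\Delta$ reduces to the
familiar $m^2\langle r^2\rangle/3$.

The inequality (\ref{pauli}) is not restricted to small velocities. Define the
valence part of the IW function by
\begin{equation}
\xi_{\rm val}(w)\,\bar u'u=\frac1{N_c}(\Phi_{v',u'},\Phi_{v,u})
=\frac{F^2}{4N_c}\int\frac{\dd^3z}{z_0}\,
\tp^*(v'z)\,\tp(vz)\;\bar u'\slashed{z}u\;.
\label{val}
\end{equation}
The integral of $z_\mu$ is a combination of $v_\mu$ and $v'_\mu$, so
$\slashed{z}$ can be replaced by $z(v+v')/(1+w)$. In the rest frame of $v'$
put $w=\cosh\eta$ and $vz=t\,{\rm e}^y$. The angular measure is
$2\pi\,{\rm e}^y\dd y/\sinh\eta$ with $|y|\le\eta$, and we get
\begin{align}
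\xi_{\rm val}(w)&=\frac{\pi F^2}{N_c(1+w)\sinh\eta}
\int_{-\eta}^{\eta}\!\dd y\,\cosh\frac y2\;{\rm e}^{3y/2}
\int_0^\infty\!\dd t\,t^2\,\tp^*(t)\,\tp({\rm e}^yt)\nonumber\\
&=\frac{2}{(1+w)\sinh\eta}\int_0^{\eta}\!\dd y\,\cosh\frac y2
\int\dd x\,g(x)\,g(x+y)\;.
\label{val2}
\end{align}
In the first line $y\to-y$ conjugates the integrand. Only its real part
survives, and Parseval's identity then gives the second line.

We now need the following result of Ref.~\cite{lor}, which rests only on the
unitary representations of the Lorentz group. If $\zeta(w)$ is continuous and
the kernel $\zeta(w)\,\bar u'u$ is positive semidefinite, then
$\zeta=\int\xi_\lambda\,\dd\nu(\lambda)$ with a unique even positive measure
$\nu$ on the real line. Here
\begin{gather}
\xi_\lambda(w)=\frac{2}{(1+w)\sinh\eta}\int_0^\eta\!\dd y\,
\cosh\frac y2\,\cos\lambda y\;,\nonumber\\
(-1)^k\xi_\lambda^{(k)}(1)=\frac{1}{4^k(2k+1)!!}
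\prod_{i=1}^k\big[(2i+1)^2+4\lambda^2\big]\;.
\label{irr}
\end{gather}
According to Eq.~(\ref{val2}), the measure of $\xi_{\rm val}$ is
$|\hat g(\lambda)|^2\dd\lambda/2\pi$, where $\hat g$ is the Fourier transform
of $g$. According to Eq.~(\ref{pauli}), the kernel
$(\xi-\xi_{\rm val})\,\bar u'u$ is positive semidefinite. Hence the measure of
the full IW function, which so far was only known to be positive and
normalized to unity, satisfies
\begin{equation}
\dd\nu(\lambda)\;\ge\;|\hat g(\lambda)|^2\,\frac{\dd\lambda}{2\pi}\;.
\label{measure}
\end{equation}

In particular,
$\int\lambda^{2k}\dd\nu\ge\int\dd x\,[g^{(k)}]^2>0$. The polynomials in
Eq.~(\ref{irr}) have positive coefficients, so each of the bounds
$(-1)^k\xi^{(k)}(1)\ge(2k+1)!!/4^k$, $k\ge1$, of Ref.~\cite{curv} acquires a
positive addition. Equation (\ref{irr}) also shows that the mean of
$\lambda^2$ is $3\varrho^2-\frac94$, and that
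$\xi''(1)-\frac15(4\varrho^2+3\varrho^4)$ is $\frac1{15}$ of its variance.
Therefore
\begin{equation}
\xi''(1)\;\ge\;\frac15\big(4\varrho^2+3\varrho^4\big)+
\frac1{15}\int\dd x\,\Big[g''+\Big(3\varrho^2-\frac94\Big)g\Big]^2 .
\label{curvature}
\end{equation}
The new term never vanishes, since $g''+cg=0$ has no nonzero square integrable
solution for constant $c$. Finally, $|\xi_\lambda|\le\xi_0=[2/(1+w)]^{3/2}$,
and the difference of the two sides of Eq.~(\ref{measure}) has total weight
$1-Z$. At any recoil we thus have
\begin{equation}
|\xi(w)-\xi_{\rm val}(w)|\;\le\;(1-Z)\left(\frac{2}{1+w}\right)^{3/2}.
\label{recoil}
\end{equation}
This implies the bound $|\xi|\le\xi_0$ of Ref.~\cite{lor} and narrows the
allowed band by the factor $1-Z$.

As an example take the exponential model
$\phi_+=\omega\,{\rm e}^{-\omega/\lambda_B}/\lambda_B^2$ \cite{gn}. Then
$\int\dd x\,g(x)g(x+y)=Z/\cosh^3(y/2)$, and
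\begin{equation}
Z=\frac{\pi^2F^2}{4N_c\lambda_B^3}\;,\qquad
\xi_{\rm val}(w)=Z\left(\frac{2}{1+w}\right)^2,\qquad
\varrho^2\ge\frac34+\frac Z4\;.
\label{expo}
\end{equation}

The shape of $\phi_+$ is poorly known, but it can be eliminated in favor of
$\La=M_B-m_b$. For a massless light quark the equations of motion fix the
first moments \cite{gn},
\begin{equation}
\int_0^\infty\!\dd\omega\,\phi_+=1\;,\qquad
\int_0^\infty\!\dd\omega\,\omega\,\phi_+=\frac43\,\La\;.
\label{moments}
\end{equation}
For finite $\varrho^2$ both $g$ and $g'$ are square integrable, and
$\int\dd x\,gg'=0$. For any $\gamma\ge0$ we then have
\begin{equation}
3\Delta+\gamma^2Z=\int\dd x\,(g'-\gamma g)^2=
\frac{\pi^2F^2}{N_c}\int_0^\infty\!\dd\omega\,G^2\;,\qquad
G=\omega\phi_+''+\Big(\frac12-\gamma\Big)\phi_+'\;.
\label{G}
\end{equation}
We test $G$ with the polynomial $p(s)=(1-s)(1-3s)$, for which
$\int_0^1p^2\dd s=\frac2{15}$. Integration by parts gives, for any $L>0$,
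\begin{equation}
-L\int_0^L\!\dd\omega\,p\Big(\frac\omega L\Big)G(\omega)=2L\,\phi_+(L)+
\int_0^L\!\dd\omega\,\Big[6+4\gamma-(15+6\gamma)\frac\omega L\Big]\phi_+(\omega)\;.
\label{parts}
\end{equation}
There are no terms from the origin: $\phi_+(0)=0$, and
$\omega\phi_+'\to0$ because $g$ is bounded.

Now choose
$$
L=\frac{10}{3}\,\frac{2\gamma+5}{2\gamma+3}\,\La\;,
$$
and make one additional assumption, that $\phi_+(\omega)\ge0$ for
$\omega\ge L$. It concerns only the tail, since $L>\frac{10}3\La$, and
$L\simeq5.6\,\La$ at $\gamma=0$. The square bracket in Eq.~(\ref{parts}) is
negative for $\omega>L$. Dropping $\phi_+(L)$ and extending the integral to
infinity can then only lower the right side, which by Eq.~(\ref{moments})
becomes $\frac45(2\gamma+3)$. The Cauchy-Schwarz inequality yields
$\int\dd\omega\,G^2\ge\frac{24}{5}(2\gamma+3)^2/L^3$. For $N_c=3$ this means
\begin{equation}
3\Delta+\gamma^2Z\;\ge\;\kappa\,\frac{(\gamma+\frac32)^5}{(\gamma+\frac52)^3}\;,
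\qquad
\kappa=\frac{108\,\pi^2}{625}\,\frac{F^2}{\La^{\,3}}\;.
\label{kappa}
\end{equation}
Using $Z\le1$ we obtain a family of bounds which contain only $F$ and $\La$:
\begin{equation}
\varrho^2\;\ge\;\frac34+\frac13\left[\kappa\,
\frac{(\gamma+\frac32)^5}{(\gamma+\frac52)^3}-\gamma^2\right],
\qquad\gamma\ge0\;.
\label{family}
\end{equation}
The simplest is the one at $\gamma=0$,
\begin{equation}
\varrho^2\;\ge\;\frac34+\frac{81}{500}\,\kappa\;\ge\;
\frac34+0.276\,\frac{F^2}{\La^{\,3}}\;.
\label{simple}
\end{equation}
The limit $\gamma\to\infty$ of Eq.~(\ref{kappa}) gives $\kappa\le Z\le1$. This
is a lower bound on $M_B-m_b$, namely $\La\ge1.19\,F^{2/3}$.

For orientation, the typical low-scale values $F=0.4\GeV^{3/2}$ and
$\La=0.7\GeV$ correspond to $\kappa\simeq0.8$. The lower bound on $\varrho^2$
is then about $0.88$ from Eq.~(\ref{simple}), and about $1.0$ from
Eq.~(\ref{family}) with $\gamma=1$. With $\kappa$ half as large,
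$\gamma=0.3$ still gives $0.83$.

These numbers are only indicative, because of perturbative effects. With hard
gluons included, $\varrho^2$, $F$, $\La$ and $\phi_+$ depend on the
normalization point $\mu$, and $\phi_+$ develops a negative tail of order
$\as$ \cite{bik,ln}. The integrals $Z$ and $\Delta$ remain convergent for such
a tail. If $\mu$ is introduced as a cutoff on the excitation energy
$\epsilon_n$, Eq.~(\ref{ural}) holds up to a power-suppressed term \cite{ur}.
Moreover, with $A_n=(f,\Phi_n)$ for the $j=\frac12$ $P$-wave states, the
inequality
$$
\sum_{\epsilon_n<\mu}|\tau_{1/2}^{(n)}|^2\;\ge\;
\Big|\sum_{\epsilon_n<\mu}\tau_{1/2}^{(n)}A_n\Big|^2\Big/
\sum_{\epsilon_n<\mu}|A_n|^2
$$
holds identically. We have evaluated its numerator and bounded its denominator
to zeroth order in $\as(\mu)$. Hard gluons can thus change the size of the
term added to $3/4$, but cannot make it negative.

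We have not computed these corrections; for the earlier curvature bounds the
analogous calculation was done in Ref.~\cite{dorsten}. They will contain
logarithms of $\mu t$, so $\mu$ must be kept low, and they need not be small.
In the correlator of local heavy-light currents the first correction is
comparable to the leading term \cite{bg}. Indeed, Eq.~(\ref{expo}) with the
above $F$ and $\lambda_B=0.46\GeV$ \cite{bik} gives $Z\simeq1.35$. Either
$\phi_+$ is broader than this model, or the correction to Eq.~(\ref{Z}) is
substantial.

The light quark mass entered only through Eq.~(\ref{moments}) and the bounds
derived from it. Equations (\ref{main}) and
(\ref{measure})--(\ref{recoil}) therefore apply to $B_s$ as well. For
$\Lambda_b$ the same reasoning would involve two light quarks on different
rays of the cone, and hence a more general object than the usual distribution
amplitude.
\vspace*{.5mm}

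{\it In summary}, the Pauli principle on the light cone isolates a part of the
IW function which is determined by $f_B$ and $\phi_+$, and the remainder obeys
the positivity constraints of the nonforward sum rules by itself. With hard
gluon corrections neglected, this replaces $\varrho^2\ge\frac34$ by the
strictly stronger bound (\ref{main}), whose coefficient is optimal. It also
improves the bounds on the higher derivatives and at finite recoil. Precise
numerical use of these results will require their ${\cal O}(\as)$ corrections.

\begin{thebibliography}{99}

\bibitem{bj}
J.~D.~Bjorken, SLAC-PUB-5278 (1990);
N.~Isgur and M.~B.~Wise, Phys.\ Rev.\ D43 (1991) 819.

\bibitem{ur}
N.~Uraltsev, Phys.\ Lett.\ B501 (2001) 86 [hep-ph/0011124].

\bibitem{curv}
A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, hep-ph/0210231; hep-ph/0307197.

\bibitem{lor}
A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, arXiv:1407.1001, Secs.~3--9 and 11.

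\bibitem{bps}
N.~Uraltsev, hep-ph/0312001;
F.~Jugeau, A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, hep-ph/0604059.

\bibitem{gn}
A.~G.~Grozin and M.~Neubert, Phys.\ Rev.\ D55 (1997) 272 [hep-ph/9607366].

\bibitem{lopr}
A.~Le Yaouanc, L.~Oliver, O.~P\`ene and J.-C.~Raynal, hep-ph/9607300.

\bibitem{pwave}
A.~Le Yaouanc {\it et al.}, hep-ph/0107047.

\bibitem{lf}
S.~D.~Drell and T.-M.~Yan, Phys.\ Rev.\ Lett.\ 24 (1970) 181;
S.~J.~Brodsky, T.~Huang and G.~P.~Lepage, in {\it Particles and Fields 2},
eds.\ A.~Z.~Capri and A.~N.~Kamal (Plenum, 1983).

\bibitem{bt}
A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal, arXiv:0707.3027.

\bibitem{bik}
V.~M.~Braun, D.~Yu.~Ivanov and G.~P.~Korchemsky, hep-ph/0309330.

\bibitem{ln}
S.~J.~Lee and M.~Neubert, Phys.\ Rev.\ D72 (2005) 094028 [hep-ph/0509350].

\bibitem{dorsten}
M.~P.~Dorsten, hep-ph/0310025.

\bibitem{bg}
D.~J.~Broadhurst and A.~G.~Grozin, Phys.\ Lett.\ B274 (1992) 421;
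E.~Bagan, P.~Ball, V.~M.~Braun and H.~G.~Dosch, Phys.\ Lett.\ B278 (1992) 457.

\end{thebibliography}

\end{document}
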